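\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of a generalized Wirtinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha(p,q,r)$ be the infimum of $\|u'\|_p/\|u\|_q$ over the nonzero periodic functions on $(-1,1)$ with $\int_{-1}^1|u|^{r-2}u=0$. We give a direct proof that
\begin{align*}
\alpha(p,q,r)&=\alpha(p,q,q)\quad\text{if }q\le(2r-1)p,\\
\alpha(p,q,r)&<\alpha(p,q,q)\quad\text{if }q>(2r-1)p,
\end{align*}
and we compute $\alpha(p,q,q)$. This is the theorem of Croce-Dacorogna, in the sharp form due to Gerasimov-Nazarov. The equality follows from H\"older's inequality and an area preserving reflection. Neither the existence of minimizers nor their Euler-Lagrange equation is needed.
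\end{abstract}

\maketitle

\section{The main result}

This note is concerned with the best constant
\[
\alpha(p,q,r)=\inf\left\{\frac{\|u'\|_p}{\|u\|_q}:\ u\in W^{1,p}_{per}(-1,1)\setminus\{0\},\ \int_{-1}^1|u|^{r-2}u=0\right\}.
\]
The norms are taken over $(-1,1)$, and $W^{1,p}_{per}(-1,1)$ consists of the $u\in W^{1,p}(-1,1)$ with $u(-1)=u(1)$. We call \emph{admissible} the functions that compete in this infimum. Let $p'$ be given by $\frac1p+\frac1{p'}=1$, let $B(x,y)=\int_0^1t^{x-1}(1-t)^{y-1}dt$, and set
\[
A(p,q)=2\left(\frac1{p'}\right)^{\frac1q}\left(\frac1q\right)^{\frac1{p'}}\left(\frac2{p'+q}\right)^{\frac1p-\frac1q}B\left(\frac1{p'},\frac1q\right).
\]

\begin{theorem}\label{main}
Let $1<p\le\infty$, $1\le q<\infty$ and $1<r\le q+1$. Then
\begin{align*}
\alpha(p,q,r)&=A(p,q)\quad\text{if }q\le(2r-1)p,\\
\alpha(p,q,r)&<A(p,q)\quad\text{if }q>(2r-1)p.
\end{align*}
In particular $\alpha(p,q,q)=A(p,q)$ for every $q>1$.
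\end{theorem}

\begin{remark}
(i) For $q\ge r-1\ge1$, Croce-Dacorogna \cite[Theorem 1.1]{CD} obtained the equality when $q\le rp+r-1$ and the strict inequality when $q>(2r-1)p$. Since $rp+r-1\le(2r-1)p$, Theorem \ref{main} contains their result. It also contains their limit cases $q=r>1$, $(q,r)=(1,2)$ and $p=\infty$, which need no separate argument here. Other values of $r$ are discussed in Remark \ref{other}.

(ii) The constant $A(p,q)$ goes back to Schmidt \cite{S}, whose side condition is $\max u+\min u=0$. Dacorogna-Gangbo-Sub\'{\i}a \cite{DGS} settled the case $r=q$ and began the study of the case $r=2$. The latter was pursued in \cite{E,BKN,BK,K} and completed by Nazarov \cite{N}. For general $r$, the gap left in \cite{CD} was closed by Gerasimov-Nazarov \cite{GN}. The proofs in \cite{N,GN} are computer assisted, and Ghisi-Gobbino-Rovellini \cite{GGR} then found a purely analytic one. We refer to \cite{NS} for a survey. Thus the statement of Theorem \ref{main} is known, and our contribution is the proof.

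(iii) The simplest earlier proof that we know is that of \cite{GGR}. Like \cite{CD}, it rests on a reduction to one real parameter, for which one produces a minimizer, integrates its Euler-Lagrange equation and describes the solutions. The sign of a singular integral is then determined; in \cite{GGR} this takes a nonlinear substitution and two monotonicity lemmas. Below, the whole reduction is replaced by the estimate \eqref{holder}, which applies to every admissible function. The study of the singular integral is replaced by a reflection, together with an inequality that can be read off the binomial series.

(iv) Several ingredients are borrowed. The function $J$ of Section 2 comes from Buslaev-Kondratiev-Nazarov \cite{BKN}, and its interpretation as an area can be found in \cite{GGR}. Estimating an integral $\int f(u)|u'|$ by the inequality of H\"older or Young is a classical device, cf.\ Sz.-Nagy \cite{SN} and Benson \cite{B}. For the strict inequality we adapt the constraint preserving changes of variable of \cite[Section 4]{GGR}, which extend an idea of Egorov \cite{E}. Our choice leaves the interval fixed, and it acts on the values of the function by a map of the type used in \cite[Section 3]{GGR}. We have not found the reflection argument of Lemma \ref{area} in the literature.
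\end{remark}

\section{Proof of the main result}

The theorem will follow from three lemmas: a numerical inequality, a comparison of areas, and a computation with the generalized sine. Throughout we write $A=A(p,q)$,
\[
s=r-1,\qquad \sigma(z)=|z|^s\operatorname{sgn}z,
\]
and, for $\mu\in\mathbb R$,
\[
g_\mu(z)=1+\mu\sigma(z)-|z|^q,\qquad J(\mu)=\int_{\{g_\mu\ge0\}}g_\mu(z)^{1/p'}dz\in(0,\infty].
\]
When $p=\infty$ it is understood that $1/p=0$ and $p'=1$.

\begin{lemma}\label{num}
Let $b\ge0$, $-b\le a\le b+1$ and $\varphi(t)=t^a-t^{-b}$. Then
\[
\varphi(t)+\varphi(2-t)\le0\quad\text{for }0<t<2.
\]
\end{lemma}

\begin{proof}
If $0\le a\le1$, this holds because $\varphi$ is concave and $\varphi(1)=0$. Otherwise $0\le a(a-1)\le b(b+1)$, while $|a-j|\le b+j$ for $j\ge2$. Hence, for even $n\ge2$,
\[
\varphi^{(n)}(1)=a(a-1)\cdots(a-n+1)-b(b+1)\cdots(b+n-1)\le0.
\]
By the binomial series, $\varphi(t)+\varphi(2-t)$ is the sum of $2\varphi^{(n)}(1)(t-1)^n/n!$ over these $n$.
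\end{proof}

\begin{lemma}\label{area}
If $q\le(2s+1)p$, then $J(\mu)\ge J(0)$ for every $\mu\in\mathbb R$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Polar coordinates).} The number $J(\mu)$ is the area of
\[
\Omega_\mu=\left\{(z,y):\ y>0,\ |z|^q+y^{p'}\le1+\mu\sigma(z)\right\}.
\]
Put $\theta=\frac1q+\frac1{p'}$ and parametrize the half plane $y>0$ by
\[
z=t^{\frac1{q\theta}}\,\xi,\qquad y=t^{\frac1{p'\theta}}\left(1-|\xi|^q\right)^{\frac1{p'}},\qquad t>0,\quad -1<\xi<1,
\]
so that $|z|^q+y^{p'}=t^{1/\theta}$. The two exponents of $t$ add up to $1$, and the area element is
\begin{equation}\label{jac}
dz\,dy=\frac1{p'\theta}\left(1-|\xi|^q\right)^{-\frac1p}dt\,d\xi .
\end{equation}
In these coordinates $\Omega_\mu$ is given by $t^{1/\theta}-1\le\mu\,t^{s/(q\theta)}\sigma(\xi)$, that is, by
\[
\varphi(t)=t^a-t^{-b}\le\mu\sigma(\xi),\qquad\text{where } a=\frac{q-s}{q\theta},\quad b=\frac s{q\theta}.
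\]
Lemma \ref{num} applies to $\varphi$, since $a+b>0$ and
\[
q\theta\,(b+1-a)=2s+1-\frac qp\ge0 .
\]

\textit{Step 2 (Reflection).} The density in \eqref{jac} is independent of $t$ and even in $\xi$. Therefore the region $R=\{0<t<2\}$ has twice the area of $\Omega_0=\{0<t\le1\}$, and the map
\[
(t,\xi)\mapsto(2-t,-\xi)
\]
is an area preserving bijection of $R$. It sends $R\setminus\Omega_\mu$ into $R\cap\Omega_\mu$, because $\varphi(t)>\mu\sigma(\xi)$ implies
\[
\varphi(2-t)\le-\varphi(t)<\mu\sigma(-\xi).
\]
So $\Omega_\mu$ covers at least half of the area of $R$, which gives $J(\mu)\ge J(0)$.
\end{proof}

\begin{lemma}\label{sine}
There is a Lipschitz function $w$ from $\mathbb R$ onto $[-1,1]$ such that $w(x+1)=-w(x)$, $\|w'\|_p=A\|w\|_q$ and, if $p<\infty$,
\begin{equation}\label{mom}
\frac{\int_{-1}^1|w|^{2s}|w|^q}{\int_{-1}^1|w|^q}=(2s+1)\,\frac{\int_{-1}^1|w|^{2s}|w'|^p}{\int_{-1}^1|w'|^p}.
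\end{equation}
Moreover
\begin{equation}\label{max}
2J(0)=A\max_{0\le t\le2}t^{1/q}(2-t)^{1/p'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\int_{-1}^1(1-|z|^q)^{-1/p}dz=\frac2qB\big(\frac1q,\frac1{p'}\big)$. Define $w$ on $[-\frac12,\frac12]$ as the inverse of $z\mapsto\frac1T\int_0^z(1-|\zeta|^q)^{-1/p}d\zeta$, and extend it by $w(x+1)=-w(x)$. Then $w$ is Lipschitz and
\[
|w'|=T\left(1-|w|^q\right)^{1/p}\quad\text{a.e.}
\]
For $k,l\ge0$ the substitution $z=w(x)$ gives
\begin{equation}\label{beta}
\int_{-1}^1|w|^k(1-|w|^q)^l=\frac2T\int_{-1}^1|z|^k(1-|z|^q)^{l-\frac1p}dz=\frac4{qT}B\Big(\frac{k+1}q,\,l+\frac1{p'}\Big).
\end{equation}
As $B(x+1,y)=\frac xyB(x,y+1)$, it follows that
\[
\int_{-1}^1|w|^{k+q}=(k+1)\frac{p'}q\int_{-1}^1|w|^k(1-|w|^q).
\]
Dividing the case $k=2s$ by the case $k=0$ we get \eqref{mom}. The case $k=0$ also shows that $\|w\|_q^q$ equals $\tau=2p'/(p'+q)$. Hence
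\[
\frac{\|w'\|_p}{\|w\|_q}=\frac{T(2-\tau)^{1/p}}{\tau^{1/q}}=A.
\]
Finally, \eqref{beta} with $k=0$ and $l=1$ gives $2J(0)=T(2-\tau)=A\tau^{1/q}(2-\tau)^{1/p'}$. This is \eqref{max}, because the maximum there is attained at $t=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $2r-1=2s+1$.

\textit{Step 1 (The case $q\le(2s+1)p$).} The function $w$ is admissible, so $\alpha(p,q,r)\le A$. Conversely, let $u$ be any admissible function. It changes sign, so its range is $[-m,M]$ with $m,M>0$. Since $q\ge s$, the function $\psi(z)=z^{q-s}-z^{-s}$ is strictly increasing on $(0,\infty)$, and $\psi(1)=0$. Thus $\psi(\lambda M)+\psi(\lambda m)$ vanishes for some $\lambda>0$. Replacing $u$ by $\lambda u$, we may assume that $\psi(M)=-\psi(m)$, and we call this number $\mu$. For $z>0$ we then have
\[
g_\mu(z)=z^s\big(\psi(M)-\psi(z)\big),\qquad g_\mu(-z)=z^s\big(\psi(m)-\psi(z)\big),
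\]
so that $\{g_\mu\ge0\}=[-m,M]$. Being periodic, $u$ runs through this interval at least twice. H\"older's inequality and the constraint $\int_{-1}^1\sigma(u)=0$ therefore give
\begin{equation}\label{holder}
2J(\mu)\le\int_{-1}^1g_\mu(u)^{\frac1{p'}}|u'|\le\|u'\|_p\left(\int_{-1}^1g_\mu(u)\right)^{\frac1{p'}}=\|u'\|_p\left(2-\|u\|_q^q\right)^{\frac1{p'}}.
\end{equation}
In particular $\|u\|_q^q<2$. On the other hand, by \eqref{max} and Lemma \ref{area},
\[
A\|u\|_q\left(2-\|u\|_q^q\right)^{\frac1{p'}}\le2J(0)\le2J(\mu).
\]
Together these two inequalities yield $A\|u\|_q\le\|u'\|_p$.

\textit{Step 2 (The case $q>(2s+1)p$).} Now $p<\infty$. For $0<\varepsilon<1$ let
\[
D=1+\varepsilon\sigma(w),\qquad X(x)=-1+\int_{-1}^xD.
\]
Since $D>0$ and $\int_{-1}^1\sigma(w)=0$, the map $X$ is a $C^1$ diffeomorphism of $[-1,1]$. Define $u$ by
\[
u\circ X=wD^{-1/s}.
\]
The function $z\mapsto z(1+\varepsilon\sigma(z))^{-1/s}$ is $C^1$ on $[-1,1]$, with derivative $(1+\varepsilon\sigma(z))^{-1-1/s}$. Hence $u$ is Lipschitz and $u'\circ X=w'D^{-2-1/s}$. Also $u(-1)=u(1)$ and $\int_{-1}^1\sigma(u)=\int_{-1}^1\sigma(w)=0$, so $u$ is admissible. With $P=(2s+1)p/s$ and $Q=q/s$ we have
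\[
\|u'\|_p^p=\int_{-1}^1|w'|^pD^{1-P},\qquad \|u\|_q^q=\int_{-1}^1|w|^qD^{1-Q}.
\]
We insert the uniform expansion
\[
D^{1-P}=1+(1-P)\varepsilon\sigma(w)+\tfrac12P(P-1)\varepsilon^2|w|^{2s}+O(\varepsilon^3)
\]
and its analogue for $Q$. The terms of first order integrate to zero, because $w(x+1)=-w(x)$. If $c>0$ denotes the common value of the two sides of \eqref{mom}, we find
\begin{align*}
\log\frac{\|u'\|_p}{\|u\|_q}&=\log A+\frac{c\,\varepsilon^2}2\left(\frac{P(P-1)}{(2s+1)p}-\frac{Q(Q-1)}q\right)+O(\varepsilon^3)\\
&=\log A+\frac{c\,\varepsilon^2}{2s}(P-Q)+O(\varepsilon^3).
\end{align*}
By hypothesis $P<Q$. Taking $\varepsilon$ small, we conclude that $\alpha(p,q,r)<A$.
\end{proof}

\begin{remark}\label{other}
(i) Step 1 and the lemmas it uses hold unchanged for $s=0$ and $q\le p$, the constraint being $\int_{-1}^1\operatorname{sgn}u=0$ with $\operatorname{sgn}0=0$. With this reading, $\alpha(p,q,q)=A(p,q)$ for $q=1$ as well.

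(ii) The range $r>q+1$ lies outside the theorem of \cite{CD} but is included in \cite{GGR}. There $q<(2s+1)p$, and a small change in Step 1 shows that $\alpha(p,q,r)=A$. Indeed, the hypothesis $q\ge s$ served only to make $\psi$ monotone. Set
\[
\Psi(z)=\max_{(0,z]}\psi,\qquad \Phi(t)=\max_{(0,t]}\varphi .
\]
As $\Psi(z)$ is continuous and has the sign of $z-1$, we can normalize $u$ by $\Psi(M)=-\Psi(m)=\mu$. Then $g_\mu\ge0$ on $[-m,M]$, and $g_\mu$ has zeros $z_-<0<z_+$ in this interval. So \eqref{holder} holds with $J(\mu)$ replaced by the area of $\Omega'=\Omega_\mu\cap\{z_-<z<z_+\}$.

The lines $z=z_\pm$ do not meet $\Omega_\mu$. Following the curves $\xi=\text{const}$ from the origin, we see that $\Omega'$ contains $\{\Phi(t)\le\mu\sigma(\xi)\}$. Since $\varphi(t)=-t^{-b}(1-t^{1/\theta})$ increases on $(0,1]$, Lemma \ref{num} gives, for $1\le t<2$,
\[
\Phi(t)=\max_{[1,t]}\varphi\le-\min_{[2-t,1]}\varphi=-\Phi(2-t).
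\]
The reflection argument thus applies with $\Phi$ in place of $\varphi$. It shows that $\Omega'$ has area at least $J(0)$, and Step 1 ends as before.
\end{remark}

\end{document}
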